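# A short proof of Tang's extremality theorem for CR circle bundles over flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved that the stretch map between CR circle bundles over flat tori has the least maximal dilatation among the $C^2$ homeomorphisms in its homotopy class. His proof uses moduli of curve families and sub-Riemannian geodesics. We deduce the theorem from two elementary integral identities and the Cauchy–Schwarz inequality. In separate sections we remove the $C^2$ hypothesis and show that the extremal map is unique up to the circle action.

## 1. Statement and background

### Setting

The Heisenberg group $\mathbb H$ is $\mathbb R^3$ with the product
$$(x,y,t)(x',y',t')=(x+x',\ y+y',\ t+t'+2yx'-2xy').$$
The vector fields and the 1-form
$$X=\partial_x+2y\,\partial_t,\qquad Y=\partial_y-2x\,\partial_t,\qquad \eta=\tfrac14\,dt+\tfrac12(x\,dy-y\,dx)$$
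are left invariant, as are $dx$ and $dy$. The contact plane $H=\ker\eta$ is spanned by $X$ and $Y$, and $d\eta=dx\wedge dy$.

Let $\Gamma$ be any discrete cocompact subgroup of $\mathbb H$. All these objects descend to $M=\Gamma\backslash\mathbb H$. The translations in $t$ induce a circle action, which makes $M$ a circle bundle over a flat torus.

Let $\mu$ be the probability measure on $M$ proportional to $\eta\wedge d\eta=\frac14\,dx\wedge dy\wedge dt$. By the product formula, right translations have Jacobian $1$, so they preserve $\mu$. This applies in particular to the flows of $X$ and $Y$, which are the right translations by $e^{sX}=(s,0,0)$ and $e^{sY}=(0,s,0)$.

Fix $K\ge1$. Let $M_1$ and $M_2$ denote $M$ with the CR structures whose $(0,1)$-vectors are spanned by $X+iY$ and by $\sqrt K\,X+iY/\sqrt K$, respectively. Hermitian norms for these structures are
$$|aX+bY|_1^2=a^2+b^2,\qquad |aX+bY|_2^2=a^2/K+Kb^2 .$$

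We use the definition of quasiconformality in [T, Definition 2.1]. Consider a homeomorphism $f:M_1\to M_2$ such that:

* $f$ is ACL, that is, locally absolutely continuous on almost every fibre of each local smooth fibration by curves tangent to $H$;
* at almost every point, $f$ is differentiable and $f_*H\subset H$.

Let $\sigma_1\ge\sigma_2$ be the singular values of $f_*:(H,|\cdot|_1)\to(H,|\cdot|_2)$. The *maximal dilatation* $K(f)$ is the least $L\ge1$ such that $\sigma_1\le L\sigma_2$ almost everywhere. If there is no such $L$, or if one of the two conditions fails, then $K(f)=\infty$. The map is *quasiconformal* if $K(f)<\infty$.

The identity map $f_0:M_1\to M_2$ has $K(f_0)=K$.

**Theorem 1** (Tang [T, Theorem 4.2]). *Every $C^2$ homeomorphism $f:M_1\to M_2$ homotopic to $f_0$ satisfies $K(f)\ge K$.*

*Remark on the lattice.* The arXiv version of [T] forms the quotient by "Euclidean translations" by $(1,0,0)$, $(\sigma,\tau,0)$ and $(0,0,1)$, where $\tau\ne0$. These must be read as left translations, since the Euclidean translation $x\mapsto x+1$ does not preserve $H$. The commutator of the first two elements is $(0,0,-4\tau)$, so the three generate a discrete group exactly when $\tau$ is rational, and that group is cocompact. Allowing every $\Gamma$ therefore covers all of Tang's manifolds.

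### Previous work

The only proof of Theorem 1 that I know is Tang's. It adapts the length–area method of Grötzsch and Teichmüller, and it uses:

* the quasi-invariance of the modulus of curve families [T, Theorem 3.3];
* a description of the geodesics of $\mathbb H$, and the minimality of flow lines [T, Proposition 4.1, Lemma 4.6];
* the existence of sub-Riemannian length minimizers, locally and in homotopy classes [T, Lemmas 4.3, 4.4];
* a uniform length bound for minimizers homotopic to the tracks of the homotopy;
* modulus estimates for flow segments of length $2a$ and for their images, followed by the limit $a\to\infty$.

Later work on extremal problems for domains in $\mathbb H$, including uniqueness results, also rests on the modulus method [BFP1, BFP2, Ti].

### What is new

Section 2 proves Theorem 1 with none of the five ingredients above. The observation that replaces them is that the homotopy class determines *exactly* the mean of the horizontal differential of $f$. One matrix entry of that mean is enough.

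Averaging a differential is a familiar calibration device for maps of flat tori; see Farb and Looijenga [FL, Theorem 2.1] for a recent use. The Jacobian formula in Step 1 below is classical (see [KR] and [T, (3.14)]), and the invariance of $\mu$ under a horizontal flow is also used in [T]. Both are verified here directly.

The same argument yields a stronger statement, which I have not found in the literature.

**Theorem 2.** *Every homeomorphism $f:M_1\to M_2$ homotopic to $f_0$ satisfies $K(f)\ge K$. Equality holds if and only if $f$ is induced by $(x,y,t)\mapsto(x,y,t+t_0)$ for a constant $t_0$.*

Theorem 2 is proved in Sections 3 and 4. Those sections are not needed for Theorem 1.

## 2. Proof of Theorem 1

We may assume $K(f)<\infty$. By continuity, $f_*H\subset H$ everywhere. Let $A$ be the matrix of $f_*|_H$ in the frame $X,Y$, and let $b=dy(f_*Y)$ be its lower right entry.

**Step 1: the mean of $(\det A)^2$.** Write $f^*\eta=\lambda\eta$. Differentiating gives
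$$f^*(dx\wedge dy)=d\lambda\wedge\eta+\lambda\,dx\wedge dy .$$
Evaluating on $(X,Y)$ gives $\det A=\lambda$. Wedging with $f^*\eta=\lambda\eta$ gives $f^*(\eta\wedge d\eta)=\lambda^2\,\eta\wedge d\eta$. Since $f$ has degree one,
$$\int_M(\det A)^2\,d\mu=1. \tag{1}$$

**Step 2: the mean of $b$.** Lift a homotopy from the identity of $M$ to $f$, starting at the identity of $\mathbb H$. It ends at a lift $F$ of $f$. By uniqueness of path lifting, $F(\gamma p)=\gamma F(p)$ for all $\gamma\in\Gamma$.

Since $y(\gamma p)=y(\gamma)+y(p)$, the function $v=y\circ F-y$ is $\Gamma$-invariant, so it is a function on $M$. We have $b=Y(y\circ F)=1+Yv$. The flow of $Y$ preserves $\mu$, so $\int_M Yv\,d\mu=0$. Hence
$$\int_M b\,d\mu=1. \tag{2}$$

**Step 3: Cauchy–Schwarz.** The two norms on $H$ have the same area form, so $\sigma_1\sigma_2=|\det A|$. Therefore, almost everywhere,
$$Kb^2\ \le\ |f_*Y|_2^2\ \le\ \sigma_1^2\ \le\ K(f)\,|\det A|. \tag{3}$$
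By (1), (2), (3) and two applications of the Cauchy–Schwarz inequality,
$$K=K\Big(\int_M b\,d\mu\Big)^2\le K\int_M b^2\,d\mu\le K(f)\int_M|\det A|\,d\mu\le K(f). \tag{4}$$
This proves Theorem 1. ∎

## 3. Removing the smoothness hypothesis

Now let $f$ be any quasiconformal homeomorphism homotopic to $f_0$. Define $F$ and $v$ as before. The quantities $A$, $b$ and $\lambda$ are defined almost everywhere and are measurable. We also regard them as $\Gamma$-invariant functions on $\mathbb H$.

Step 3 needs only (2) and the inequality "$\le$" in (1). To obtain these, we first prove $\lambda=\det A$ without second derivatives. The proof tests $f$ on small horizontal squares, in the spirit of Pansu's differentiability theorem [P]. It does not assume that $A$ is integrable on $M$.

**Lemma.** *$\lambda=\det A$ almost everywhere.*

*Proof.* Suppose that $c:[0,4]\to\mathbb H$ is absolutely continuous and that $\dot c=u_1X+u_2Y$ almost everywhere. We then call $c$ horizontal with velocity $u=(u_1,u_2)$. Translate $c(0)$ to the origin and integrate $\dot t=-2(x\dot y-y\dot x)$. This gives
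$$t\big(c(0)^{-1}c(4)\big)=-4S(u),\qquad S(u):=\frac12\iint_{0<s'<s<4}\det\big(u(s'),u(s)\big)\,ds'\,ds. \tag{5}$$
The quadratic form $S$ is continuous on $L^1([0,4],\mathbb R^2)$. It satisfies $S(Bu)=(\det B)\,S(u)$ for every constant matrix $B$.

Let $w$ take the values $e_1,e_2,-e_1,-e_2$ on the four successive unit intervals, so that $S(w)=1$. For $r=1,\frac12,\frac13,\dots$, let $c_r$ be the horizontal path from the origin with velocity $rw$. By (5), it ends at $(0,0,-4r^2)$.

Each of the four sides of the path $p\,c_r$ lies on a flow line of $X$ or $Y$. By the ACL property and Fubini's theorem, for almost every $p$ the curve $s\mapsto F(p\,c_r(s))$ is horizontal with velocity $r\,w_{p,r}$, where
$$w_{p,r}(s)=A(p\,c_r(s))\,w(s).$$
Thus (5) gives
$$\frac{t\big(F(p)^{-1}F(p\cdot(0,0,-4r^2))\big)}{-4r^2}=S(w_{p,r}). \tag{6}$$
The form $4\eta$ is left invariant and equals $dt$ at the origin. So for almost every $p$, the left side of (6) tends to $4\eta(F_*\partial_t)=\lambda(p)$ as $r\to0$.

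We claim that $\|w_{p,r}-A(p)w\|_{L^1}$, as a function of $p\in M$, tends to $0$ in measure. Fix $k\in\{0,1,2,3\}$. On $(k,k+1)$ the function $w$ has a constant value $w_k$, which corresponds to a field $V\in\{\pm X,\pm Y\}$. Put $g=Aw_k$ and $q=p\,c_r(k)$. The contribution of this interval to the norm is at most
$$E_r(q)+|g(q)-g(p)|,\qquad\text{where}\quad E_r(q)=\frac1r\int_0^r|g(qe^{sV})-g(q)|\,ds .$$

The function $g$ is the $V$-derivative of the first two coordinates of $F$. By ACL it is locally integrable on almost every flow line of $V$. Lebesgue's differentiation theorem on these lines, together with Fubini's theorem, shows that $E_r\to0$ almost everywhere, and hence in measure. The maps $p\mapsto p\,c_r(k)$ preserve $\mu$, so the first term tends to $0$ in measure as a function of $p$. These maps also converge uniformly to the identity of $M$, so the second term tends to $0$ in measure by Lusin's theorem. This proves the claim.

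Along a subsequence, therefore, $w_{p,r}\to A(p)w$ in $L^1$ for almost every $p$. The right side of (6) then tends to $S(A(p)w)=\det A(p)$. ∎

*Proof of the inequality in Theorem 2.* In the frame $X,Y,4\partial_t$, the matrix of $f_*$ is block triangular with diagonal blocks $A$ and $\lambda$. By the Lemma, the Jacobian of $f$ is $J_f=\lambda\det A=(\det A)^2$.

For an almost everywhere differentiable homeomorphism, $|J_f|$ is the density of the absolutely continuous part of the Borel measure $E\mapsto\mu(f(E))$. This is [R, Theorems 7.14 and 7.24], applied in charts. Hence
$$\int_M(\det A)^2\,d\mu\le1 .$$

The pointwise inequalities (3) still hold, so $\sigma_1\in L^4(M)$. In particular, all entries of $A$ are integrable. The invariance of $\mu$, Fubini's theorem and ACL now give
$$\int_M(b-1)\,d\mu=\int_M\int_0^1(Yv)(pe^{sY})\,ds\,d\mu(p)=\int_M\big(v(pe^{Y})-v(p)\big)\,d\mu(p)=0 .$$
This is (2). So (4) holds, and $K(f)\ge K$. ∎

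## 4. The case of equality

Suppose $K(f)=K$. Then every inequality in (4) is an equality. It follows that, almost everywhere, $b=1$ and equality holds throughout (3). The three equalities in (3) say, in order, that:

* $f_*Y=Y$;
* $Y$ is a direction of maximal stretching;
* $|\det A|=1$.

Since $X$ is orthogonal to $Y$ in the first norm, the second fact implies that $f_*X$ is orthogonal to $f_*Y=Y$ in the second norm. Thus $f_*X=aX$, and $|a|=1$ by the third fact. The proof of (2), with $x,X$ in place of $y,Y$, gives $\int_M a\,d\mu=1$. Hence $a=1$ almost everywhere.

We now have $F_*X=X$ and $F_*Y=Y$ almost everywhere. By ACL,
$$F(pe^{sX})=F(p)e^{sX},\qquad F(pe^{sY})=F(p)e^{sY}$$
for almost every $p$ and all $s$. By continuity these identities hold for all $p$. The elements $e^{sX}$ and $e^{sY}$ generate $\mathbb H$, so $F(p)=p_0\,p$ with $p_0=F(0)$.

Because $F(\gamma p)=\gamma F(p)$, the element $p_0$ commutes with $\Gamma$. Two elements of $\mathbb H$ commute exactly when their projections to the $(x,y)$-plane are linearly dependent. The projection of $\Gamma$ spans that plane, since otherwise a nonzero linear function of $(x,y)$ would descend to the compact manifold $M$. Therefore $p_0=(0,0,t_0)$ for some $t_0$.

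Conversely, a translation in $t$ induces a map that is homotopic to $f_0$ and has $A=I$, so its maximal dilatation is $K$. This completes the proof of Theorem 2. ∎
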